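\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{coro}{Corollary}
\newtheorem{ques}{Question}
\newenvironment{defin}{\medskip\noindent{\sc Definition}. }{\goodbreak\medskip}
\newenvironment{nota}{\medskip\noindent{\sc Notations}. }{\goodbreak\medskip}
\newenvironment{remk}{\medskip\noindent{\sc Remarks}. }{\goodbreak\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Rigidity and flexibility of the Poisson bracket for $C^0$ limits of Tonelli Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
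\maketitle

\begin{abstract}
\noindent Let $M$ be a closed manifold and let $F$ be any smooth function on $T^*M$ that is convex in the fibers. Say that $F$ is rigid if $\Hc=\{F,G\}$ whenever $F_k\to F$, $G_k\to G$ and $\{F_k,G_k\}\to\Hc$ uniformly on compact sets, the $F_k$ being Tonelli Hamiltonians. Arnaud proved that $F$ is rigid if it is itself Tonelli. We show that $F$ is rigid if and only if, at a dense set of points, its level in the fiber is compact and has non-zero Gauss curvature. In that case the $F_k$ need not be convex: it is enough that their fiber derivatives converge. The sufficiency comes from a pointwise theorem that holds for $C^1$ functions.
\end{abstract}

\section{Introduction}
On a symplectic manifold $(N,\omega)$ we define the vector field of a Hamiltonian $H$ by $dH=\omega(X_H,\cdot)$, and the Poisson bracket by $\{H,K\}=dH(X_K)$. Although the bracket is built from first derivatives, it retains some memory of $C^0$ limits. The following question was raised in \cite{Hum1,Hum2}.

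\begin{ques}[V.~Humili\`ere]\label{Q}
Suppose that $F_k$, $G_k$ and $\{F_k,G_k\}$ have smooth $C^0$ limits $F$, $G$ and $\Hc$. Must $\Hc$ be equal to $\{F,G\}$?
\end{ques}

An example of L.~Polterovich (see \cite{Hum2}) shows that some hypothesis is needed. For compactly supported functions, the answer is yes when $\Hc=0$, by F.~Cardin and C.~Viterbo \cite{CarVit}, and when the sequences come from a pseudo-representation of a normed Lie algebra, by Humili\`ere \cite{Hum2}. M.~Entov and L.~Polterovich \cite{EntPol} proved that $\max\{F,G\}$ is lower semi-continuous for the $C^0$ topology. L.~Buhovsky \cite{Buh} found the rate of this semi-continuity, and he answered question \ref{Q} positively when $\max(\|F_k-F\|,\|G_k-G\|)\,\|dG_k\|\to0$ on compact sets.

The closest result to ours is the theorem of M.-C.~Arnaud \cite{Arn}: on the cotangent bundle of a closed manifold, the answer is yes if the $F_k$ and $F$ are all Tonelli Hamiltonians and the $G_k$ and $G$ are $C^2$. A smooth limit of Tonelli Hamiltonians can be any function that is convex in the fibers. We determine exactly for which of these limits the conclusion holds, and we show that the convexity of the $F_k$ can then be dropped.

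\begin{nota}
$M$ is a closed manifold of dimension $n\ge1$ with a fixed Riemannian metric, and $\omega=dq\wedge dp$ on $T^*M$. Thus $X_H=(\partial_pH,-\partial_qH)$; its flow is $\varphi^H_t$. Convergence of functions always means uniform convergence on compact sets. A function on $T^*M$ is called {\em convex} if it is convex on every fiber. It is {\em Tonelli} if it is $C^2$, superlinear in the fibers, and has a positive definite fiber Hessian.
\end{nota}

\begin{defin}
Let $F$ be $C^1$ and convex and let $x\in T_q^*M$. The {\em level} and the {\em face} of $x$ are
$$\Sigma(x)=\{y\in T^*_qM:\ F(y)=F(x)\},\qquad \Phi(x)=\{y\in\Sigma(x):\ \partial_pF(y)=\partial_pF(x)\}.$$
If $F$ is $C^2$ we put, in a chart,
$$\Delta_F=\det\begin{pmatrix}\partial_p^2F&\partial_pF\\ (\partial_pF)^T&0\end{pmatrix}.$$
\end{defin}

The face is convex, and it is the union of the segments of $\Sigma(x)$ that contain $x$. For $n\ge2$, $\Delta_F(x)\ne0$ means that $x$ is a regular point of $\Sigma(x)$ with non-zero Gauss curvature. For $n=1$ it means that $\partial_pF(x)\neq0$. In both cases it implies $\Phi(x)=\{x\}$.

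\begin{thm}\label{main}
Let $F\in C^\infty(T^*M)$ be convex and let $U\subset T^*M$ be open. The following are equivalent.
\begin{enumerate}
\item[(a)] The points $x$ such that $\Sigma(x)$ is compact and $\Delta_F(x)\ne0$ are dense in $U$.
\item[(b)] If $F_k$, $G_k$, $G$ are $C^1$ functions such that $F_k\to F$, $\partial_pF_k\to\partial_pF$, $G_k\to G$ and $\{F_k,G_k\}\to\Hc$, then $\Hc=\{F,G\}$ on $U$.
\item[(c)] If $F_k$ are smooth Tonelli Hamiltonians and $G_k$, $\Hc$ are smooth functions such that $F_k\to F$, $G_k\to0$ and $\{F_k,G_k\}\to\Hc$, then $\Hc=0$ on $U$.
\end{enumerate}
\end{thm}

The condition $\partial_pF_k\to\partial_pF$ is automatic when the $F_k$ are convex (\cite[lemma 1]{Arn}; compare \cite[theorem 25.7]{Roc}). Indeed, it suffices to let $k\to\infty$ and then $h\to0^+$ in the inequality $h\,\partial_pF_k(q,p)\cdot u\le F_k(q,p+hu)-F_k(q,p)$, applied to $\pm u$. In particular (b) implies (c).

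The rigid half of theorem \ref{main} follows from a pointwise statement. It needs only the regularity required to define the brackets, and it does not assume that they converge.

\begin{thm}\label{point}
Let $F$, $G$, $F_k$, $G_k$ be $C^1$ functions on $T^*M$, with $F$ convex. Assume that $F_k\to F$, $\partial_pF_k\to\partial_pF$, $G_k\to G$, and that the sequence $(\{F_k,G_k\})$ is uniformly bounded on every compact set. If $\Sigma(x)$ is compact, there are points $z_k$ such that
$$d(z_k,\Phi(x))\to0\qquad\text{and}\qquad\{F_k,G_k\}(z_k)\to\{F,G\}(x).$$
In particular, if $\{F_k,G_k\}\to\Hc$, then $\{F,G\}(x)\in\Hc(\Phi(x))$.
\end{thm}

If the levels are compact and $F$ is strictly convex or real analytic on each fiber, no level contains a segment. This gives the following statement, which contains Arnaud's theorem.

\begin{coro}
In theorem \ref{point}, suppose that $F$ is proper, and that it is strictly convex or real analytic on each fiber. Then for every open set $V$
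$$\sup_V\{F,G\}\le\liminf_{k\to\infty}\ \sup_V\{F_k,G_k\},$$
and $\{F,G\}$ is the only possible limit of $(\{F_k,G_k\})$.
\end{coro}

\begin{remk}
\begin{enumerate}
\item The Hamiltonians $\|p\|^4$ and $\sqrt{1+\|p\|^2}+V(q)$ are not Tonelli, but they satisfy (a). On $T^*\T^2$, the Hamiltonians $e^{p_1}+e^{p_2}$ and $p_1+p_2^2$ violate (c) on every non-empty open set, although the first has a positive definite Hessian. The same holds for every sub-Riemannian Hamiltonian of rank less than $n$.
\item For non-constant $F$, the hypothesis on $\partial_pF_k$ in (b) cannot be removed. Following Polterovich, take a smooth function $a$ with compact support, $F_k=F+k^{-1/2}a\cos kF$ and $G_k=k^{-1/2}a\sin kF$. Then $\{F_k,G_k\}\to a\{a,F\}$.
\item For $n\ge2$, it is not enough in theorem \ref{point} to control the brackets near $x$, even if $F$ and the $F_k$ are Tonelli. This follows from proposition \ref{escape} below, with $K=C$ a small ball.
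\item The limit $F$ is convex throughout. We do not know which non-convex functions satisfy (b).
\end{enumerate}
\end{remk}

\subsection*{Ideas of proofs}
\begin{enumerate}
\item For theorem \ref{point} we keep the principle of \cite{Arn}, which is to follow $G_k$ along well-chosen orbits of $F_k$. Minimizers are no longer available. We use minimax orbits of a generating function, as in \cite{Cha,Vit1}; minimax plays a similar role in non-convex Mather theory \cite{Vic,Vit2}. Our boundary conditions force the endpoints of the orbit to converge in phase space. The convexity of the limit alone then controls the rest of the orbit.
\item If the levels are not compact, we make every orbit that meets the support of $\Hc$ leave a large compact set very quickly. For this we use tiny twists with a logarithmic cut-off, like the spirals of F.~John \cite{Joh}. They are placed on a variant of the dense forests of Y.~Peres (see \cite{Adi,SolWei}).
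\item If $\Delta_F$ vanishes on an open set, the levels are ruled. We make the momentum oscillate along the rulings so that $\Hc$ has almost zero mean on every orbit. The main difficulty is to keep convexity when the direction of the rulings varies.
\end{enumerate}

\subsection*{Plan}
\begin{itemize}
\item Section \ref{S2} reduces the two theorems to three propositions.
\item Section \ref{S3} constructs the minimax orbits.
\item Sections \ref{S4} and \ref{S5} treat non-compact levels and ruled levels respectively.
\end{itemize}

\section{Structure of the proofs of theorems \ref{main} and \ref{point}}\label{S2}

\subsection{How one proposition implies theorem \ref{point}}

\begin{prop}\label{arcs}
Let $F$, $F_k$ and $x$ be as in theorem \ref{point}. There is a compact set $K$, lying over a chart, with the following property. For every sequence $T_k\to0^+$ there are, for large $k$, integral curves $x_k:[0,T_k]\to K$ of $X_{F_k}$ such that
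\begin{itemize}
\item $x_k(0)\to x$ and $(x_k(T_k)-x_k(0))/T_k\to X_F(x)$;
\item for every neighbourhood $V$ of $\Phi(x)$, the proportion of times $t$ with $x_k(t)\notin V$ tends to $0$.
\end{itemize}
\end{prop}

Choose $T_k\to0^+$ so slowly that $\sup_K|G_k-G|=o(T_k)$. As $G$ is $C^1$, the first point gives
$$\frac1{T_k}\int_0^{T_k}\{F_k,G_k\}(x_k(t))\,dt=\frac{G_k(x_k(0))-G_k(x_k(T_k))}{T_k}\longrightarrow\{F,G\}(x).$$
Let $V$ be a connected neighbourhood of the compact convex set $\Phi(x)$. The brackets are bounded on $K$, so by the second point the limit is unchanged if we average only over the times where $x_k(t)\in V$. Since $V$ is connected, this last average is a value of $\{F_k,G_k\}$ on $V$. Shrinking $V$ and using a diagonal argument, we obtain theorem \ref{point}.

\subsection{How two more propositions imply theorem \ref{main}}
By theorem \ref{point} and continuity, (a) implies (b), and we have seen that (b) implies (c). Two constructions show that (c) implies (a).

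\begin{prop}\label{escape}
Let $n\ge2$, let $\hat F$ be a smooth Tonelli Hamiltonian, and let $K$, $C$ be compact subsets of $T^*M$. Assume that $C$ lies over a chart, that $\partial_{p_1}\hat F>0$ on $C$, and that no level of $\hat F$ through a point of $C$ is contained in $K$. Then for every smooth $\Hc$ supported in $C$ and every $\eps>0$, there are a smooth Tonelli Hamiltonian $F'$ and a smooth function $G'$ such that
$$|F'-\hat F|\le\eps\ \text{ and }\ |G'|\le\eps\ \text{ on }T^*M,\qquad|\{F',G'\}-\Hc|\le\eps\ \text{ on }K.$$
\end{prop}

\begin{prop}\label{flat}
Let $F$ be smooth and convex, with $\Delta_F=0$ on a non-empty open set $U$. Then there are a non-zero $\Hc\in C_c^\infty(U)$, smooth Tonelli Hamiltonians $F_k\to F$ and smooth functions $G_k\to0$ such that $\{F_k,G_k\}\to\Hc$.
\end{prop}

Suppose that (a) fails. Shrinking $U$, we may assume that no point of $U$ satisfies the two conditions of (a). If $\Delta_F$ vanishes on $U$, proposition \ref{flat} contradicts (c). Otherwise we shrink $U$ again, so that $\Delta_F(x)\ne0$ and $\Sigma(x)$ is non-compact for all $x\in U$. Then $\partial_pF\neq0$ on $U$, and $n\ge2$, since for $n=1$ such a level has at most two points.

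Choose a chart, a compact set $C\subset U$ with non-empty interior and $s,c>0$ such that $\partial_{p_1}F>0$ and $F(q,p-se_1)\le F(q,p)-c$ on $C$. Let $K=\{\|p\|\le k\}$. For $x=(q,p)\in C$, the set $\{F(q,\cdot)\le F(x)\}$ is unbounded. Hence $F(q,\cdot)$ is non-increasing along all the lines of some direction $u$, with $|u|=1$ \cite[\S8]{Roc}. For $R$ large and independent of $x$, the point $x'=(q,p-se_1+Ru)$ is outside $K$, and $F(x')\le F(x)-c$.

For small $\eta>0$, the Tonelli Hamiltonian $\hat F=F+\eta\|p\|^2$ therefore satisfies $\partial_{p_1}\hat F(x)>0$ and $\hat F(x')<\hat F(x)$ for all $x\in C$. So the level of $\hat F$ through $x$ bounds a convex body containing $x'$, and it is not contained in $K$. We also require $\eta\le k^{-3}$. Proposition \ref{escape}, with $\eps=1/k$ and a fixed non-zero $\Hc$ supported in $C$, gives sequences that contradict (c). This proves theorem \ref{main}.

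\medskip
In both constructions the second Hamiltonian is obtained by averaging.

\begin{lemma}\label{average}
Let $F'$ be a smooth Tonelli Hamiltonian with flow $\varphi_t$. Let $\Hc$ and $D\ge0$ be smooth, let $T>0$, and put
$$u_t=\exp\Big(-\int_0^tD\circ\varphi_s\,ds\Big)\,\Hc\circ\varphi_t,\qquad G'=\int_0^T\Big(1-\frac tT\Big)u_t\,dt.$$
Then $|G'|\le T\sup|\Hc|$, and $\{F',G'\}=\Hc-\frac1T\int_0^Tu_t\,dt$ on the set $\{D=0\}$.
\end{lemma}

\begin{proof}
We have $u_t\circ\varphi_s=\exp(\int_0^sD\circ\varphi_{s'}\,ds')\,u_{t+s}$, so $\{u_t,F'\}=Du_t+\partial_tu_t$. An integration by parts in $t$ gives $\{G',F'\}=DG'-\Hc+\frac1T\int_0^Tu_t\,dt$.
\end{proof}

\section{Proof of proposition \ref{arcs}}\label{S3}

Fix $T>0$ and a function $u(q)=\mu|q|^2+u_0(q)$, where $\mu>0$ and $u_0\in C^1_c(\R^n)$. For $E\in C^1_c(\R^{2n})$, an {\em $E$-chord} is an integral curve $z=(q,p):[0,T]\to\R^{2n}$ of $X_E$ such that
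$$p(0)=0,\qquad p(T)=-du(q(T)).$$
Its action is
$$A_E(z)=u(q(T))+\int_0^T(p\cdot\partial_pE-E)(z(t))\,dt.$$

\begin{lemma}\label{minimax}
For all $E_0,E_1\in C^1_c(\R^{2n})$ there are an $E_0$-chord $z_0$ and an $E_1$-chord $z_1$ such that $|A_{E_0}(z_0)-A_{E_1}(z_1)|\le T\sup|E_0-E_1|$.
\end{lemma}

\begin{proof}
Let $N\geq1$ and $h=T/N$. For $E\in\{E_0,E_1\}$, consider the function of $q_0,\dots,q_N,p_1,\dots,p_N\in\R^n$
$$S_E=u(q_N)+\sum_{i=1}^N\big(p_i\cdot(q_i-q_{i-1})-hE(q_{i-1},p_i)\big).$$
It differs from the non-degenerate quadratic form $\mu|q_N|^2+\sum p_i\cdot(q_i-q_{i-1})$ by a bounded $C^1$ function with bounded gradient. So it satisfies the Palais--Smale condition. Let $V^\pm$ be the positive and negative spaces of the form. For a large ball $B\subset V^-$ we have $\max_{\partial B}S_E<\inf_{V^+}S_E$ for both choices of $E$. Under these conditions, the saddle point theorem \cite[theorem 4.6]{Rab} says that
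$$c(E)=\inf_\gamma\max_BS_E\circ\gamma$$
is a critical value of $S_E$, where $\gamma$ runs over the continuous maps $B\to V^-\oplus V^+$ that are the identity on $\partial B$. Clearly $|c(E_0)-c(E_1)|\le T\sup|E_0-E_1|$.

With $p_0=0$, the equations of a critical point are
$$(q_i,p_i)-(q_{i-1},p_{i-1})=hX_E(q_{i-1},p_i)\quad(1\le i\le N),\qquad p_N=-du(q_N).$$
The polygonal lines through the points $(q_i,p_i)$ are thus Lipschitz, uniformly in $N$. They are bounded, since $p_0=0$ and $du$ is proper. Along a subsequence they converge uniformly to an $E$-chord. The critical values $u(q_N)+h\sum(p\cdot\partial_pE-E)(q_{i-1},p_i)$ converge to its action.
\end{proof}

We now prove the proposition. Take a chart, translate $p$ and add a constant to the Hamiltonians, so that $x=(0,0)$ and $F(x)=0$. Let $W$ be a closed ball of the fiber containing $\Sigma(x)$ in its interior. Choose $r,c>0$ such that, for $|q|\le2r$,
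\begin{equation}\label{wall}
|F(q,0)|\le c,\qquad |F(q,p)|\ge2c\quad\text{for }p\in\partial W.
\end{equation}
Put $K=\{|q|\le2r\}\times W$. Multiply $F$ and the $F_k$ by a fixed cut-off function equal to $1$ near $K$, and call the results $E,E_k\in C^1_c(\R^{2n})$. Then $E_k\to E$ and $\partial_pE_k\to\partial_pE$ uniformly. Fix $\Lambda$ such that $\Lambda r^2>\sup|p\cdot\partial_pE|$, and let
$$g(q)=E(q,0)+\Lambda|q|^2.$$
Lemma \ref{minimax}, with $T=T_k$ and $u=T_kg$, gives an $E$-chord $y_k$ and an $E_k$-chord $x_k$ whose actions differ by $o(T_k)$.

Let $b_k$ be the final position of $y_k$. The chord $y_k$ stays within $O(T_k)$ of $(b_k,0)$, so its final momentum is $-T_k\partial_qE(b_k,0)+o(T_k)$. By the boundary condition, this momentum also equals $-T_k\partial_qE(b_k,0)-2\Lambda T_kb_k$. Hence $b_k\to0$, and the action of $y_k$ is $T_k(g(b_k)-E(b_k,0))+o(T_k)=o(T_k)$. Therefore $A_{E_k}(x_k)=o(T_k)$.

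Write $x_k=(q_k,p_k)$ and $a_k=q_k(T_k)$. Since $\partial_pE_k$ is uniformly bounded, $q_k(t)=a_k+O(T_k)$. Conservation of energy gives, uniformly in $t$,
\begin{equation}\label{energy}
E_k(x_k(t))=E_k(q_k(0),0)=E(a_k,0)+o(1).
\end{equation}
Dividing the action by $T_k$, we get
\begin{equation}\label{key}
\Lambda|a_k|^2+\frac1{T_k}\int_0^{T_k}(p\cdot\partial_pE)(x_k(t))\,dt\longrightarrow0.
\end{equation}
By the choice of $\Lambda$, we have $|a_k|<r$ for large $k$. By (\ref{wall}) and (\ref{energy}), $p_k(t)$ then never reaches $\partial W$. So $x_k$ stays in $K$ and is an integral curve of $X_{F_k}$.

Convexity of $F$ gives
$$\beta(q,p):=F(q,0)-F(q,p)+p\cdot\partial_pF(q,p)\ge0.$$
By (\ref{energy}) we may replace $p\cdot\partial_pE$ by $\beta$ in (\ref{key}). Both terms are then non-negative, so $a_k\to0$ and the mean of $\beta$ along $x_k$ tends to $0$. By (\ref{energy}) again, the mean of $|q|+|F|+\beta$ along $x_k$ tends to $0$.

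This continuous non-negative function on $K$ vanishes only on $\Phi(x)$. Indeed, $\beta(0,p)=0$ says that the tangent affine function of $F(0,\cdot)$ at $p$ also touches $F(0,\cdot)$ at $0$, so the gradients at $p$ and at $0$ agree. The second point of the proposition follows.

Finally $x_k(0)=(q_k(0),0)\to x$. Since $\partial_pF$ is constant on $\Phi(x)$, the second point gives
$$\frac{q_k(T_k)-q_k(0)}{T_k}=\frac1{T_k}\int_0^{T_k}\partial_pF_k(x_k(t))\,dt\longrightarrow\partial_pF(x).$$
The boundary conditions give
$$\frac{p_k(T_k)-p_k(0)}{T_k}=-dg(a_k)\longrightarrow-\partial_qF(x).$$
This is the first point.\qed

\section{Proof of proposition \ref{escape}}\label{S4}

We may assume $|\Hc|\le1$. In this section the levels $\Sigma(x)$ are those of $\hat F$. For $x\in C$, the level $\Sigma(x)$ is a smooth connected hypersurface of the fiber, on which $\partial_p\hat F\ne0$. Hence there is a smooth vertical vector field with compact support, tangent to all the levels of $\hat F$, whose time-one map sends $x$ outside $K$.

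By compactness, we find such fields $Y_1,\dots,Y_m$, compact sets $C_1,\dots,C_m$ with union $C$, and a compact neighbourhood $K'$ of $K$, such that the time-one map of $Y_l$ sends $C_l$ outside $K'$. We also fix a compact neighbourhood $C'$ of $\bigcup_{x\in C}\Sigma(x)$, lying over the chart, on which $\partial_p\hat F\ne0$.

\subsection{The twists}
Let $\nu,\rho>0$ be small, and let $\alpha\in\R^{n-1}$ be such that $1$ and its coordinates are rationally independent. The {\em centers} are those points
$$a=\rho\,(j,\ z+j^2\alpha),\qquad j\in\Z,\ z\in\Z^{n-1},$$
that lie in a fixed compact neighbourhood of the projection of $C$. Their mutual distances are at least $\rho$. The {\em type} of $a$ is the index $l\equiv j$ modulo $m$, and we put $Y_a=Y_l(a,\cdot)$.

Fix a smooth function $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. The functions
$$\chi_a(q)=\zeta\big(\nu\log(|q-a|/\rho)\big)$$
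are smooth and supported in the disjoint balls $B_a$ of center $a$ and radius $\rho e^{-1/\nu}$. Let $\psi$ be the time-one map of the Hamiltonian
$$-\sum_a\chi_a(q)\,(q-a)\cdot Y_a(p).$$
Its support lies in a compact set independent of $\nu$ and $\rho$. Over $B_a$ the equations of motion are
$$\dot q=-\chi_a\,DY_a(p)^T(q-a),\qquad\dot p=\chi_aY_a(p)+\big((q-a)\cdot Y_a(p)\big)\,d\chi_a.$$
For $q(0)\neq a$, use the variable $w=(q-a)/|q(0)-a|$. For $|t|\le1$ it stays in an annulus $1/L\le|w|\le L$, where $L$ depends only on the $Y_l$. As a function of $w$ near this annulus, $\chi_a$ differs from the constant $\chi_a(q(0))$ by $O(\nu)$ in the $C^3$ norm. Comparing with the system where $\chi_a$ is constant, we obtain for $q\in B_a$
\begin{equation}\label{twist}
\psi^{-1}(q,p)=\Big(q+O(\rho),\ \exp\big(-\chi_a(q)Y_a\big)(p)+O(\nu)\Big).
\end{equation}
Here $\exp$ denotes the time-one map. The estimates are uniform, and they also hold for the first two derivatives in $p$. The formula is clear for $q=a$.

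The flow of $Y_a$ preserves $\hat F(a,\cdot)$. So, by (\ref{twist}), the Hamiltonian
$$F'=\hat F\circ\psi^{-1}$$
differs from $\hat F$ by $O(\nu+\rho)$, together with its first two derivatives in $p$. For small $\nu$ and $\rho$, it is therefore Tonelli and $|F'-\hat F|\le\eps$; moreover $\psi^{-1}(C)\subset C'$. The orbits of $F'$ are the curves $\psi(y(t))$, where $y$ is an orbit of $\hat F$. Lastly, with $\mu=e^{-2/\nu}/L$,
\begin{equation}\label{core}
\psi(q,p)=\big(q+O(\rho),\ \exp(Y_a)(p)\big)\qquad\text{if }|q-a|\le\mu\rho.
\end{equation}

\subsection{Escape of the orbits}

\begin{lemma}\label{forest}
For fixed $\nu$ there is $J$ with the following property for all small $\rho$. If $y$ is an orbit of $\hat F$ with $y(0)\in C$, then $\psi(y(t))\notin K'$ for some $t\in[0,J\rho]$.
\end{lemma}

\begin{proof}
Let $y(0)\in C_l$. The tangent line to the projection of $y$ at $t=0$ has the form $\{\rho(s,b+su):s\in\R\}$, and $\dot q_1(0)$ is bounded below by a positive constant. Let $j_0$ be the first integer congruent to $l$ modulo $m$ with $\rho j_0\ge q_1(0)$. For $j=j_0+mi$, the point $b+ju-j^2\alpha$ of $\T^{n-1}$ has the form
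$$b'+iu'-i^2m^2\alpha.$$
By Weyl's theorem \cite{Wey}, this sequence, indexed by $i\geq0$, is equidistributed in $\T^{n-1}$ for every $(b',u')$. In particular it enters the open ball of radius $\mu/2$ about $0$. As $(b',u')$ ranges over a compact torus, it does so for some $i$ bounded independently of $(b',u')$.

The line therefore passes within $\mu\rho/2$ of a center of type $l$, at a time $t\le J\rho$, where $J$ is independent of $y$ and $\rho$. At that time the projection of $y$ is within $O(J^2\rho^2)$ of the point of the line, and $y(t)$ is within $O(J\rho)$ of $y(0)$. For small $\rho$, (\ref{core}) gives $\psi(y(t))\notin K'$.
\end{proof}

There are $c>0$ and $T\in(0,\eps]$, independent of $\nu$ and $\rho$, with the following property. Along every arc of $\hat F$ of duration $T$ that meets $C'$, we have $|\dot q|\le1/c$, and some unit linear form in $q$ increases at speed at least $c$. Such an arc passes over at most $1+2T/(c\rho)$ balls $B_a$, and it spends a time at most $2\rho e^{-1/\nu}/c$ over each.

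Consider an orbit $\psi(y(t))$ of $F'$, stopped at time $T$ or at its first exit from $K'$. If $\psi(y(t))\in C$, then either $y(t)$ lies in $C'$ and over some $B_a$, or $y(t)\in C$. By the last paragraph and lemma \ref{forest}, the stopped orbit spends in $C$ a time at most
$$O\big(e^{-1/\nu}(T+\rho)\big)+J\rho.$$
We choose $\nu$, and then $\rho$, so that this is at most $\eps T/2$.

Let $D_0\ge0$ be smooth, equal to $0$ on $K$, and equal to $1$ outside a compact subset of the interior of $K'$. There is $t_0>0$ such that any orbit of $F'$ going from $K$ to the complement of $K'$ first spends a time at least $t_0$ in $\{D_0=1\}$. Apply lemma \ref{average} with $D=ND_0$. We get $|G'|\le\eps$ everywhere, and $|\{F',G'\}-\Hc|\le\eps/2+e^{-Nt_0}$ on $K$. It remains to take $N$ large.\qed

\section{Proof of proposition \ref{flat}}\label{S5}

By lemma \ref{average} with $D=0$, it suffices to find a non-zero $\Hc\in C_c^\infty(U)$ with the following property.

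\begin{itemize}
\item[$(*)$] For every compact set $K$ and every small $\eps>0$, there are a smooth Tonelli Hamiltonian $F'$ and $T\in(0,\eps]$ such that $|F'-F|\le\eps$ on $K$ and $\frac1T\int_0^T\Hc\circ\varphi_t^{F'}dt=O(\eps)$ uniformly on $T^*M$.
\end{itemize}

The constant in $O(\eps)$ must not depend on $K$. We first explain how to average a function along one fixed direction of the fibers.

\subsection{Oscillations on a segment}
Fix a non-zero $H_1\in C_c^\infty((-1,1))$ such that $\int s^iH_1(s)\,ds=0$ for $0\le i\le n$, and put $H_r(s)=H_1(s/r)$.

\begin{lemma}\label{segment}
There is $\kappa_0>0$ with the following property. Let $r,\eps>0$, and let $\kappa$ be a polynomial of degree at most $n$ with $|\kappa|\le\kappa_0$ on $[-r,r]$. Then there is a smooth function $\Omega(\theta,S)$ on $\R/\Z\times\R$, vanishing for $|S|\ge2r$, such that $\sigma=S+\partial_\theta\Omega$ satisfies $\partial_S\sigma>0$ and
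$$\Big|\int_0^1H_r(\sigma)\,\partial_S\sigma\,d\theta+\kappa(S)H_r(S)\Big|\le\eps\qquad\text{for all }S.$$
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Let $h$ and $e$ be the primitives of $H_1$ and $-\kappa H_1$ that vanish at $-1$. They are supported in a fixed compact subset of $(-1,1)$, and $e$ and $e'$ are $O(\kappa_0)$. On $[-1,1]^2$ put
$$\Psi(S,s)=\frac{1+S}2-\frac{s(1-S^2)}4+e(S)\frac{H_1(s)}{\int H_1^2}.$$
If $\kappa_0$ is small, then $\partial_S\Psi\ge0$ and $\partial_s\Psi\le0$. Moreover $\Psi(-1,\cdot)=0$ and $\Psi(1,\cdot)=1$. For $\theta\in(0,1)$ define
$$\sigma_0(\theta,S)=-1+{\rm Leb}\{s\in[-1,1]:\Psi(S,s)>\theta\}\qquad\text{if }|S|\le1,$$
and $\sigma_0(\theta,S)=S$ otherwise. This function is non-decreasing in $S$. For $|S|\le1$ and $f\in C^1$, Fubini's theorem gives $\int_0^1f(\sigma_0)\,d\theta=f(-1)+\int_{-1}^1f'(s)\Psi(S,s)\,ds$. By the moment conditions we get, for all $S$,
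$$\int_0^1\sigma_0\,d\theta=S,\qquad\int_0^1h(\sigma_0)\,d\theta=e(S).$$
The derivative of the second identity is the relation we want. It remains to regularize.

Let $\lambda$ be small, and let $\sigma_1$ be the convolution of $\sigma_0$ in $S$ with an even mollifier of radius $\lambda^2$. By monotonicity, $\int|\sigma_0(\theta,S)-\sigma_0(\theta,S')|\,d\theta=|S-S'|$. Hence $e_1(S):=\int h(\sigma_1)\,d\theta=e(S)+O(\lambda^2)$. Now put
$$\sigma_2(\theta,a,S)=\sigma_1(\theta,S+a)-a,\qquad a\in[-\lambda,\lambda].$$
This function is smooth and non-decreasing in $S$, with bounded derivatives. It equals $S$ for $|S|\ge3/2$, and its mean over $(\theta,a)$ is $S$. Since $\partial_S\sigma_1$ is non-negative with mean $1$, the mean of $H_1(\sigma_2)\partial_S\sigma_2$ over $(\theta,a)$ is
$$\frac{e_1(S+\lambda)-e_1(S-\lambda)}{2\lambda}+O(\lambda)=e'(S)+O(\lambda).$$

Fix $\lambda$ so that the error is at most $\eps/2$. Identify the probability space of the pairs $(\theta,a)$ with $\R/\Z$ by a measure isomorphism, and mollify in this circle variable. The mollifications converge to $\sigma_2$ in $L^1(\R/\Z,C^1([-2,2]))$, so the above mean changes arbitrarily little, uniformly in $S$. A convex combination with $S$, giving $S$ a small weight, then yields a smooth $\sigma$ with $\partial_S\sigma>0$ and the required estimate. The mean of $\sigma$ is still $S$, so $\Omega=\int_0^\theta(\sigma-S)\,d\theta'$ is periodic.
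\end{proof}

\subsection{Oscillations in boxes}
We work over a chart, where we allow a constant translation of $p$. A {\em box} of direction $\xi\in\R^n$, with $\xi_n=1$, is a set
$$B=\Pi\times\{z+s\xi:\ z\in W,\ |s|\le3r\},$$
where $\Pi\subset\R^n$ and $W\subset\{p_n=0\}$ are compact parallelepipeds. To each box we attach a function $\Omega$ given by lemma \ref{segment}, and a smooth function $\chi(q,z)\in[0,1]$ supported in the interior of $\Pi\times W$. For $P=z+S\xi$ we put
$$\tau_{q,\theta}(P)=P+\chi(q,z)\,\partial_\theta\Omega(\theta,S)\,\xi.$$
Since $1+\chi\,\partial_S\partial_\theta\Omega>0$, this is a diffeomorphism. It preserves each segment of direction $\xi$ of the box.

Given finitely many disjoint boxes and $\Hc\in C^\infty_c(T^*M)$, we define $\bar\Hc=\Hc$ outside the boxes and, in each box,
\begin{equation}\label{bar}
\bar\Hc(q,P)=\int_0^1\Hc\big(q,\tau_{q,\theta}(P)\big)\,(1+\chi\,\partial_S\partial_\theta\Omega)\,d\theta.
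\end{equation}
The weight is a probability density, so $|\bar\Hc|\le\sup|\Hc|$.

\begin{lemma}\label{boxes}
Let $\tilde F$ be smooth and convex on $T^*M$. Assume that, on each box, $\partial_p\tilde F\cdot\xi=0$ and $\partial_p^2\tilde F$ has rank $n-1$. Let $K$ be compact and let $T,\eps'>0$. Then there are smooth Tonelli Hamiltonians $\hat F$ and $F'$, and a diffeomorphism $\psi$ of $T^*M$, such that $\|\hat F-\tilde F\|_{C^1(K)}\le\eps'$, $\|F'-\tilde F\|_{C^0(K)}\le\eps'$ and, on $T^*M$,
$$\Big|\frac1T\int_0^T\big(\Hc\circ\varphi^{F'}_t\circ\psi-\bar\Hc\circ\varphi_t^{\hat F}\big)\,dt\Big|\le\eps'.$$
\end{lemma}

\begin{proof}
Let $\chi_0(q)\ge0$ be supported in the chart and equal to $1$ on all the sets $\Pi$. Consider the Tonelli Hamiltonian
$$\hat F=\tilde F+\eps_1\chi_0(q)e^{\lambda p_n}+\eps_2\|p\|^2.$$
We shall choose in turn $\lambda$ large, $\eps_1>0$ small, $\eps_2>0$ small and an integer $k$ large.

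In each box put $w(q,P)=k^{-1}\chi(q,z)\,\Omega(k\xi\cdot q,S)$, extended by $0$, and define $\psi(Q,P)=(q,p)$ by
$$Q=q+\partial_Pw(q,P),\qquad p=P+\partial_qw(q,P).$$
With $\theta=k\xi\cdot q$, we have
\begin{equation}\label{gen}
Q=q+O(1/k),\qquad p=\tau_{q,\theta}(P)+O(1/k),
\end{equation}
where the estimates also hold for the first two derivatives in $P$. For large $k$, the map $(q,P)\mapsto(q,p)$ is therefore a diffeomorphism. The map $(q,P)\mapsto(Q,P)$ has the same Jacobian determinant and is the identity outside a compact set, so it is a diffeomorphism too. Thus $\psi$ is a symplectic diffeomorphism supported in the interior of the boxes. We put $F'=\hat F\circ\psi^{-1}$, so that $\varphi_t^{F'}\circ\psi=\psi\circ\varphi_t^{\hat F}$.

{\em Convexity.} In a box, $\tilde F(q,\cdot)$ is invariant under $\tau_{q,\theta}$. Let $S_{q,\theta}(p)$ be the last coordinate of $\tau_{q,\theta}^{-1}(p)$. By (\ref{gen}),
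$$F'(q,p)=\tilde F(q,p)+\eps_1\exp\big(\lambda S_{q,\theta}(p)\big)+O(\eps_2)+O(1/k),$$
again with two derivatives in $p$. The parameter $(q,\theta)$ ranges over a compact set, and the derivative of $S_{q,\theta}$ along $\xi$ is positive. So for large $\lambda$ the second derivative of $\exp(\lambda S_{q,\theta})$ along $\xi$ is positive. On the other hand, $\partial_p^2\tilde F$ is non-negative with kernel $\R\xi$. For small $\eps_1$, the sum of the first two terms thus has a positive definite Hessian, uniformly in $(q,\theta)$. Taking $\eps_2$ small and $k$ large, we see that $F'$ is Tonelli. The two estimates on $K$ are ensured at the same time. We may also assume that, on each box,
$$v:=\xi\cdot\partial_p\hat F=\eps_1\lambda e^{\lambda p_n}+O(\eps_2)>0.$$

{\em Averaging.} As $z$ is constant along $\xi$, we have $k\xi\cdot Q=\theta+\chi(q,z)\,\partial_S\Omega(\theta,S)$. Let $\vartheta(Q,P,\Theta)$ be the solution of $\vartheta+\chi(Q,z)\,\partial_S\Omega(\vartheta,S)=\Theta$. It is smooth, and $\theta=\vartheta(Q,P,k\xi\cdot Q)+O(1/k)$. Hence, in the box,
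$$\Hc\circ\psi(Q,P)=\Kc(Q,P,k\xi\cdot Q)+O(1/k),\qquad\text{where }\ \Kc=\Hc\big(Q,\tau_{Q,\vartheta}(P)\big).$$
The function $\Kc$ is $1$-periodic in $\Theta$. The change of variable $\Theta\mapsto\vartheta$ shows that its mean is $\bar\Hc$. So $\Kc-\bar\Hc=\partial_\Theta\mathcal M$, where $\mathcal M$ is smooth, periodic in $\Theta$, and zero near the boundary of the box. Along the orbits of $\hat F$ we obtain
$$\Hc\circ\psi-\bar\Hc=\frac{d}{dt}\sum_{\rm boxes}\frac{\mathcal M(Q,P,k\xi\cdot Q)}{k\,v(Q,P)}+O(1/k).$$
We integrate over $[0,T]$ and take $k$ large.
\end{proof}

This already proves $(*)$ when $\partial_pF=0$ on $U$. In that case we take a single box in $U$, with $\xi=e_n$, and $\Hc=a(q,z)H_r(s)$, where $a\not\equiv0$ is supported in the interior of $\Pi\times W$. We choose $\chi=1$ on the support of $a$, and $\Omega$ associated with $\kappa=0$. Then $\bar\Hc=O(\eps)$ everywhere. Lemma \ref{boxes} applies to $\tilde F=F+\eps''\chi_0(q)\sum_{i<n}p_i^2$, where $\chi_0$ is a cut-off as above and $\eps''>0$ is small. It gives $(*)$ with $T=\eps$.

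From now on we shrink $U$ and assume that $\partial_pF\ne0$ on $U$. Then $n\ge2$.

\subsection{Coordinates along the rulings}
Shrinking $U$ again, we may assume that $\partial_p^2F$ has constant rank $d$ and that
$$\Ec=\{\xi:\ \partial_p^2F\,\xi=0,\ \partial_pF\cdot\xi=0\}$$
has constant dimension. This dimension is positive. Indeed, if $(\xi,t)\neq0$ is in the kernel of the matrix defining $\Delta_F$, then $\xi\cdot\partial_p^2F\,\xi=0$; so $\partial_p^2F\,\xi=0$ by convexity, and $t=0$. We choose the chart and translate $p$ so that $0\in U$, $\partial_p^2F(0)={\rm diag}(I_d,0)$ and $e_n\in\Ec(0)$.

Let $\eta\in\R^d$ consist of the first $d$ components of $\partial_pF-\partial_pF(0)$. By the constant rank theorem, near $0$ the gradient $\partial_pF$ is a function of $(q,\eta)$. The sets where $(q,\eta)$ is constant are submanifolds tangent to $\ker\partial_p^2F$. They are open pieces of affine spaces, because the set where the gradient of a convex function takes a given value is convex. Hence $\Ec$ depends only on $(q,\eta)$, and so does the tangent affine function $\ell_{q,\eta}$ of $F(q,\cdot)$.

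Choose a smooth section $\xi(q,\eta)$ of $\Ec$ with $\xi(0,0)=e_n$ and $\xi_n=1$. Put
$$s=p_n,\qquad y=\big(\eta,\ (p_i-s\xi_i)_{d<i<n}\big)\in\R^{n-1}.$$
Then $(q,y,s)$ are coordinates near $0$, and $y$ is constant along the lines of direction $\xi$. So
$$p=\Gamma(q,y)+s\,\xi(q,y),\qquad\partial_yp=\partial_y\Gamma\,(I+sA),$$
where $\Gamma$ takes values in $\{p_n=0\}\simeq\R^{n-1}$ and $A(q,y)=(\partial_y\Gamma)^{-1}\partial_y\xi$.

Fix $b\in(0,1)$ with $b^{1-n}<1+\kappa_0/2$, and put $b'=(1+b)/2$ and $\gamma=(1-b')/(2n)$. Define
$$\kappa(q,y,s)=b^{1-n}\det(I+sA)-1,\qquad\Pc(q,y,s)=(I+sA)^{-1}[-b/2,b/2]^{n-1}.$$
The function $\kappa$ is a polynomial in $s$ of degree less than $n$, and the parallelepiped $\Pc$ has volume $1/(1+\kappa)$. Let $m_1,\dots,m_n$ be independent linear forms on the $q$-space that take the value $1$ on $\partial_pF(0)$. Write $\Dc_t=\{|q|,|y|_\infty,|s|\le t\}$. We fix $r$ so small that $\Dc_{5r}\subset U$ and that, on $\Dc_{5r}$:
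\begin{enumerate}
\item[(i)] $|\kappa|\le\kappa_0$, $\ \Pc\subset(-b'/2,b'/2)^{n-1}$, and $\frac12\le m_j(\partial_pF)\le2$ for all $j$;
\item[(ii)] $\frac{1-\gamma}2|\eta'-\eta|^2\le F(q,p)-\ell_{q,\eta'}(p)\le\frac{1+\gamma}2|\eta'-\eta|^2$ whenever $|\eta'|_\infty\le5r$.
\end{enumerate}
For (ii), observe that $\eta'\mapsto F(q,p)-\ell_{q,\eta'}(p)$ is non-negative and vanishes at $\eta'=\eta(q,p)$. Its Hessian is the identity when $q$, $p$ and $\eta'$ are $0$.

We shall prove $(*)$ for
$$\Hc=a(q,y)H_r(s),$$
where $a\not\equiv0$ is any smooth function supported in $\{|q|,|y|_\infty\le r\}$.

\subsection{Flattening of $F$}
Fix a compact set $K$ containing a neighbourhood of $\Dc_{5r}$, a small $\eps>0$ and an integer $N\ge1/\eps$. We let $\delta\to0$. The constants in $O(\cdot)$ below are independent of $\eps$, $N$ and $\delta$.

Cut the $q$-space into the {\em cells}
$$\{q:\ i_j\delta^2\le m_j(q)\le(i_j+1)\delta^2\text{ for all }j\},\qquad(i_1,\dots,i_n)\in\Z^n,$$
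and keep those whose center $c$ satisfies $|c|\le4r$. Give each cell a {\em shift} $t_c\in\frac1N\{0,\dots,N-1\}^{n-1}$ that depends only on $i_1$ and runs cyclically through all $N^{n-1}$ values as $i_1$ increases. Let
$$\Lambda_c=\delta(\Z^{n-1}+t_c)\cap\{|y|_\infty\le4r\}.$$
For $\bar y\in\Lambda_c$, denote by $\bar\eta$ its first $d$ coordinates, put $\bar\xi=\xi(c,\bar y)$, and define the tube
$$Z_{c,\bar y}=\big\{\Gamma(c,\bar y)+\delta\,\partial_y\Gamma(c,\bar y)\,v+s\bar\xi:\ |v|_\infty\le b/2,\ |s|\le3r\big\}.$$
For bounded $v$, Taylor's formula shows that the point $p$ with parameters $(v,s)$ satisfies
\begin{equation}\label{tube}
y(c,p)=\bar y+\delta\,(I+sA(c,\bar y))^{-1}v+O(\delta^2).
\end{equation}
By (i), the $\delta^3$-neighbourhood of $Z_{c,\bar y}$ lies in $\{|y(c,\cdot)-\bar y|_\infty<b'\delta/2\}$. In particular the tubes of one cell are disjoint.

Consider the convex function on $\R^n$
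\begin{equation}\label{max}
p\longmapsto\max\Big(F(c,p)-n\delta^2,\ \max_{\bar y\in\Lambda_c}\big(\ell_{c,\bar\eta}(p)+\delta^3|p-p_n\bar\xi|^2\big)\Big).
\end{equation}
On the $\delta^3$-neighbourhood of $Z_{c,\bar y}$, it coincides with the term indexed by $\bar y$. To see this, note first that two indices with the same $\bar\eta$ give the same term. Next, $u=(\eta-\bar\eta)/\delta$ satisfies $|u|_\infty\le b'/2$ there, so $|u-\nu|^2\ge|u|^2+1-b'$ for all $\nu\in\Z^d\setminus\{0\}$. By (ii) and the choice of $\gamma$, the function $\ell_{c,\bar\eta}$ exceeds the other affine functions by at least $(1-b')\delta^2/4$. By (ii) again, it exceeds $F(c,\cdot)-n\delta^2$.

Let $f_c$ be the convolution of (\ref{max}) with an even mollifier of radius $\delta^3$. It is smooth and convex. Since $\ell_{c,\bar\eta}\le F(c,\cdot)$ everywhere, $f_c=F(c,\cdot)+O(\delta^2)$ on compact sets. On $Z_{c,\bar y}$ it equals $\ell_{c,\bar\eta}+\delta^3|p-p_n\bar\xi|^2$ up to a constant.

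Let $\Pi_c$ and $\Pi_c'$ be the cell contracted about $c$ by the factors $1-\eps$ and $1-2\eps$. Let $\rho_c(q)\in[0,1]$ be supported in the interior of the cell and equal to $1$ on $\Pi_c$, with $d\rho_c=O(\eps^{-1}\delta^{-2})$. The function
$$\tilde F(q,p)=F(q,p)+\sum_c\rho_c(q)\big(f_c(p)-F(q,p)\big)$$
is smooth and convex, and it tends to $F$ as $\delta\to0$. By convexity, $\partial_p\tilde F\to\partial_pF$. Moreover $\partial_q\tilde F=O(1/\eps)$ on $\Dc_{5r}$.

The sets $\Pi_c\times Z_{c,\bar y}$ are disjoint boxes of direction $\bar\xi$. Since $\bar\xi\in\Ec$, the function $\tilde F$ satisfies the hypothesis of lemma \ref{boxes} on each of them. To such a box we attach the function $\Omega$ given by lemma \ref{segment} for $\eps$ and the polynomial $\kappa(c,\bar y,\cdot)$. We choose $\chi$ equal to $1$ where $q\in\Pi_c'$ and $|v|_\infty\le(1-\eps)b/2$.

Throughout the box, $\Hc=a(c,\bar y)H_r(s)+O(\delta)$. So (\ref{bar}) gives, for small $\delta$,
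\begin{equation}\label{two}
\bar\Hc=-\kappa\Hc+O(\eps)\ \text{ where }\chi=1,\qquad\bar\Hc=\Hc\ \text{ outside the boxes}.
\end{equation}
Furthermore, $\bar\Hc$ is supported in $\Dc_{2r}$.

\subsection{End of the proof}
Apply lemma \ref{boxes} with $T=\delta^{3/2}$ and $\eps'=\delta$. For small $\delta$ we have $T\le\eps$ and $|F'-F|\le\eps$ on $K$. It remains to show that $\bar\Hc$ has mean $O(\eps)$ on every arc of $\hat F$ of duration $T$.

We may assume that the arc contains a point $x_*=(q_*,y_*,s_*)$ of $\Dc_{2r}$. It then stays within $O(T/\eps)=o(\delta)$ of $x_*$, and $\dot q=\partial_pF(x_*)+o(1)$ along it. As $T/\delta^2\to\infty$, (i) has two consequences for small $\delta$.
\begin{itemize}
\item The arc spends a proportion $O(\eps)$ of its time outside the sets $\Pi_c'$.
\item It spends a proportion $N^{1-n}(1+o(1))$ of its time over the cells of each given shift.
\end{itemize}

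Put $\Pc_*=\Pc(x_*)$, and let $\beta=1/(1+\kappa(x_*))$ be its volume. Consider a time at which the arc is over $\Pi_c'$. Then $|c-q_*|=o(\delta)$ and $y(c,p)=y_*+o(\delta)$. By (\ref{tube}) and (\ref{two}):
\begin{itemize}
\item if $y_*/\delta-t_c\in(1-2\eps)\Pc_*+\Z^{n-1}$, the point lies in a box and $\chi=1$ there, so $\bar\Hc=-\kappa(x_*)\Hc(x_*)+O(\eps)$;
\item if $y_*/\delta-t_c\notin(1+\eps)\Pc_*+\Z^{n-1}$, the point lies in no box, so $\bar\Hc=\Hc(x_*)+O(\eps)$.
\end{itemize}
The shifts form a grid of mesh $1/N\le\eps$ in $\T^{n-1}$, and $\Pc_*$ embeds in $\T^{n-1}$ by (i). So the first case occurs for a proportion $\beta+O(\eps)$ of the shifts, and the second for a proportion $1-\beta+O(\eps)$. At the remaining times we use $|\bar\Hc|\le\sup|\Hc|$. The mean of $\bar\Hc$ on the arc is therefore
$$\big(-\beta\kappa(x_*)+1-\beta\big)\Hc(x_*)+O(\eps)=O(\eps),$$
uniformly over all arcs. This proves $(*)$ and proposition \ref{flat}.\qed

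\end{document}
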